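# Extending edge-precolourings of planar graphs without discharging

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harrelson, McDonald and Puleo gave conditions under which a precoloured subgraph of maximum degree $d$ in a planar graph extends to an edge-colouring from lists of size $\Delta+t$. We give a short proof of their full theorem, using only greedy colouring, the colouring of even cycles, and two standard edge bounds for planar graphs. The same proof lowers their threshold $\Delta\ge d+16$, for the case $t=d$, to $\Delta\ge d+14$. A separate short argument, using a known theorem on bipartite graphs, lowers it to $\Delta\ge d+12$.

## 1. Introduction

Graphs are finite and simple. Given a list $L(e)$ of colours for each edge $e$, an *$L$-colouring* is a proper edge-colouring in which each edge receives a colour from its list. The following is the main theorem of [8].

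**Theorem 1 (Harrelson, McDonald and Puleo).** *Let $G$ be a planar graph of maximum degree at most $\Delta$, let $t$ be a positive integer, and suppose that $|L(e)|\ge\Delta+t$ for every edge $e$. Let $H$ be a subgraph of $G$ of maximum degree at most $d$. Every $L$-colouring of $H$ extends to an $L$-colouring of $G$, provided that either $d\le t-4$, or $t-3\le d\le t$ and*

$$
\Delta\ \ge\ \begin{cases} d+16 & \text{if } d=t,\\ d+9 & \text{if } d=t-1,\\ d+8 & \text{if } d=t-2,\\ d+7 & \text{if } d=t-3.\end{cases}
$$

### Previous work

The case $d=0$, $t=1$ is Borodin's theorem [3] that planar graphs with $\Delta\ge9$ are $(\Delta+1)$-edge-choosable. Cohen and Havet [5] gave a short discharging proof of that case, and Bonamy [1] extended it to $\Delta=8$. Borodin, Kostochka and Woodall [4] proved that planar graphs with $\Delta\ge12$ are $\Delta$-edge-choosable. Edwards et al. [7] treated $d=t=1$ for ordinary edge-colourings with $\Delta\ge17$.

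The only proof of the whole of Theorem 1 that I know of is the original one, and the threshold $d+16$ is still the one quoted in [9]. That proof rests on the Borodin–Kostochka–Woodall strengthening [4] of Galvin's theorem on bipartite graphs, from which it derives a three-parameter family of inequalities. It also uses a vertex-splitting reduction, an analysis of faces, four discharging rules with a global pot, and a table of ten cases.

### What is new

The proof below needs none of those ingredients and quotes no colouring theorem. We delete the precoloured edges at the outset. This leaves the following statement, in which $H$, $\Delta$, $d$ and $t$ no longer appear.

**Theorem 2.** *Let $(s,D)$ be one of the pairs $(0,14)$, $(1,9)$, $(4,0)$. A planar graph is $L$-colourable if every edge $uv$ satisfies*

$$|L(uv)|\ \ge\ \max\{\deg u,\ \deg v,\ D\}+s.$$

We prove Theorem 2 with one counting inequality (Lemma 3) in place of discharging. Section 2 contains the entire proof of Theorem 1, with $14$ in place of $16$. Section 3, which is not needed for Theorem 1, improves $14$ to $12$.

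Several ideas are borrowed. Passing from a precolouring to degree-dependent list sizes is how bipartite graphs are handled in [7] and [8, Section 2]. Here we apply that step to the planar problem itself. The two reducible configurations, an edge of small degree sum and an alternating cycle, go back to Borodin [2, 3], as does the threshold $14$ when nothing is precoloured; see also [5, 6]. Inequalities are also summed over degree thresholds in [8]. There they come from the bipartite colouring theorem, whereas those in Lemma 3 come from Euler's formula.

## 2. The proof

We use planarity only through two consequences of Euler's formula.

* **(P1)** A planar graph with $n\ge1$ vertices has fewer than $3n$ edges.
* **(P2)** A bipartite planar graph with $n$ vertices has at most $2n$ edges.

### Theorem 2 implies Theorem 1

Let $F=G-E(H)$, and let $h(v)\le d$ be the number of edges of $H$ at $v$. For $uv\in E(F)$, obtain $L'(uv)$ from $L(uv)$ by deleting the colours already used at $u$ or $v$. It suffices to find an $L'$-colouring of $F$. We have

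$$|L'(uv)|\ \ge\ \Delta+t-h(u)-h(v)\ \ge\ \bigl(\Delta-h(v)\bigr)+(t-d).$$

The quantity $\Delta-h(v)$ is at least $\deg_F v$ and at least $\Delta-d$. By the symmetry between $u$ and $v$,

$$|L'(uv)|\ \ge\ \max\{\deg_F u,\ \deg_F v,\ \Delta-d\}+(t-d).$$

Now apply Theorem 2 to $F$ and $L'$.

* If $t-d\ge4$, use $(s,D)=(4,0)$.
* If $t-d\in\{1,2,3\}$, the hypothesis says in each case that $(\Delta-d)+(t-d)\ge10$. Use $(s,D)=(1,9)$.
* If $t=d$, use $(s,D)=(0,14)$. This needs only $\Delta\ge d+14$. ∎

### A counting lemma

Write $n_i$ for the number of vertices of degree exactly $i$, and $N_j$ for the number of vertices of degree at least $j$.

**Lemma 3.** *Let $G$ be a nonempty planar graph of minimum degree at least $2$, in which $\deg u+\deg v\ge12$ for every edge $uv$. Then*

$$\sum_{j\ge9}N_j\ <\ 2n_2+2n_3 .$$

*Proof.* Let $G$ have $n$ vertices and $m$ edges. The vertices of degree $2$ are pairwise nonadjacent, so deleting them leaves a nonempty graph with $m-2n_2$ edges. By (P1), $m-2n_2<3(n-n_2)$, that is, $2m-6n<-2n_2$. On the other hand,

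$$2m-6n=\sum_v(\deg v-6)=\sum_{j\ge7}N_j-4n_2-3n_3-2n_4-n_5,$$

because a vertex of degree $k\ge7$ is counted $k-6$ times in $\sum_{j\ge7}N_j$. Hence

$$\sum_{j\ge7}N_j\ <\ 2n_2+3n_3+2n_4+n_5. \tag{1}$$

Every neighbour of a vertex of degree at most $5$ has degree at least $7$. So the edges at vertices of degree at most $5$ form a bipartite graph, and (P2) gives

$$2n_2+3n_3+4n_4+5n_5\ \le\ 2(n_2+n_3+n_4+n_5+N_7).$$

Likewise, every neighbour of a vertex of degree at most $4$ has degree at least $8$, so

$$2n_2+3n_3+4n_4\ \le\ 2(n_2+n_3+n_4+N_8).$$

Adding these two inequalities and halving gives $N_7+N_8\ge n_3+2n_4+\tfrac32n_5$. Subtracting this from (1) proves the lemma. ∎

### Proof of Theorem 2

Fix $(s,D)$. Take a counterexample $(G,L)$ with as few edges as possible, and discard its isolated vertices. The hypothesis on the lists passes to subgraphs, so every subgraph with fewer edges is $L$-colourable.

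**Deleting an edge.** For each edge $uv$, an $L$-colouring of $G-uv$ leaves no colour for $uv$. Thus $\deg u+\deg v-2\ge|L(uv)|\ge\max\{\deg v,D\}+s$. It follows that

$$\deg u\ge s+2\qquad\text{and}\qquad \deg u+\deg v\ge D+s+2. \tag{2}$$

If $s=4$, every vertex has degree at least $6$, contrary to (P1). So $(s,D)$ is $(1,9)$ or $(0,14)$, and by (2), Lemma 3 applies to $G$.

**Deleting a cycle.** By (2), every neighbour of a vertex of degree $s+2$ has degree at least $D$. So the edges at vertices of degree $s+2$ form a bipartite graph $B$. We claim that $B$ is a forest.

Suppose that $B$ contains a cycle $C$, necessarily even, and take an $L$-colouring of $G-E(C)$. An edge $uv$ of $C$ with $\deg u=s+2$ meets $s+(\deg v-2)$ coloured edges, while $|L(uv)|\ge\deg v+s$. So we can choose a pair of available colours for each edge of $C$. If all the pairs are equal, colour $C$ alternately. Otherwise, number the edges $e_1,\dots,e_k$ around $C$ so that $e_1$ and $e_k$ have different pairs. Give $e_1$ a colour from its pair that is not in the pair of $e_k$. Then colour $e_2,\dots,e_k$ in order from their pairs, each differently from its predecessor. In both cases $G$ is $L$-coloured, a contradiction.

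Thus $B$ is a forest. It has $(s+2)n_{s+2}$ edges and at most $n_{s+2}+N_D$ vertices, so

$$N_D\ \ge\ (s+1)\,n_{s+2}. \tag{3}$$

**Conclusion.** If $(s,D)=(1,9)$, then $n_2=0$ by (2) and $N_9\ge2n_3$ by (3). This contradicts Lemma 3.

If $(s,D)=(0,14)$, then $N_{14}\ge n_2$ by (3). By (2), every neighbour of a vertex of degree $3$ has degree at least $13$. So (P2) gives $3n_3\le2(n_3+N_{13})$, that is, $2N_{13}\ge n_3$. Therefore

$$N_9+\dots+N_{14}\ \ge\ 4N_{13}+2N_{14}\ \ge\ 2n_3+2n_2,$$

which again contradicts Lemma 3. ∎

This completes the proof of Theorem 1.

**Remark.** We used only that the subgraphs of $G-E(H)$ obey the bounds in (P1) and (P2). These bounds also hold in the projective plane. So it suffices that $G-E(H)$ embeds in the plane or the projective plane, which recovers the extension in [8, Section 4].

## 3. A supplement: from 14 to 12

With the bipartite theorem on which the original proof relies, Lemma 3 gives a better threshold.

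**Theorem 4 (Borodin, Kostochka and Woodall [4]).** *A bipartite graph is $L$-colourable if $|L(uv)|\ge\max\{\deg u,\deg v\}$ for every edge $uv$.*

**Theorem 5.** *Theorem 2 also holds for $(s,D)=(0,12)$. Consequently, the conclusion of Theorem 1 holds whenever $t=d\ge0$ and $\Delta\ge d+12$.*

*Proof.* The second statement follows from the first by the reduction in Section 2, which did not use $t>0$.

For the first statement, take a minimal counterexample $(G,L)$ as before. As in (2), its minimum degree is at least $2$, and $\deg u+\deg v\ge14$ for every edge $uv$. Let $A$ be the set of vertices of degree $2$ or $3$. All their neighbours have degree at least $11$. By Lemma 3,

$$|A|\ >\ \tfrac12(N_9+N_{10}+N_{11}+N_{12})\ \ge\ N_{11}+N_{12}.$$

Put $c(v)=1$ if $\deg v=11$, and $c(v)=2$ if $\deg v\ge12$. For $S\subseteq A$, let $w(S)$ be the sum of $c(v)$ over all vertices $v$ that have a neighbour in $S$. Then $w(A)\le N_{11}+N_{12}<|A|$.

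Choose a minimal set $S\subseteq A$ with $w(S)<|S|$. It is nonempty. Let $J$ be the bipartite graph formed by the edges meeting $S$. Every vertex $v\in V(J)\setminus S$ satisfies $\deg_J v\ge c(v)+1$. Indeed, otherwise removing the neighbours of $v$ from $S$ would lower $|S|$ by at most $c(v)$ and lower $w(S)$ by at least $c(v)$, contrary to minimality.

Take an $L$-colouring of $G-E(J)$, and consider an edge $uv$ of $J$ with $u\in S$. No edge at $u$ is coloured, so the number of colours available for $uv$ is at least

$$\max\{\deg_G v,12\}-\deg_G v+\deg_J v\ =\ 2-c(v)+\deg_J v .$$

This is at least $\deg_J v$. It is also at least $3$, and hence at least $\deg_J u$. By Theorem 4 the colouring extends to $G$, a contradiction. ∎

For $d=0$, Theorem 5 gives the theorem of [4] that planar graphs with $\Delta\ge12$ are $\Delta$-edge-choosable. For $d=1$, it shows that every precoloured matching in a planar graph with $\Delta\ge13$ extends using $\Delta+1$ colours, where [7, 8] require $\Delta\ge17$.

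## References

[1] M. Bonamy, Planar graphs with $\Delta\ge8$ are $(\Delta+1)$-edge-choosable, *SIAM J. Discrete Math.* 29 (2015), 1735–1763.

[2] O. V. Borodin, On the total coloring of planar graphs, *J. Reine Angew. Math.* 394 (1989), 180–185.

[3] O. V. Borodin, Generalization of a theorem of Kotzig and a prescribed coloring of the edges of planar graphs, *Math. Notes* 48 (1990), 1186–1190.

[4] O. V. Borodin, A. V. Kostochka and D. R. Woodall, List edge and list total colourings of multigraphs, *J. Combin. Theory Ser. B* 71 (1997), 184–204.

[5] N. Cohen and F. Havet, Planar graphs with maximum degree $\Delta\ge9$ are $(\Delta+1)$-edge-choosable—a short proof, *Discrete Math.* 310 (2010), 3049–3051.

[6] D. W. Cranston and D. B. West, An introduction to the discharging method via graph coloring, *Discrete Math.* 340 (2017), 766–793; arXiv:1306.4434.

[7] K. Edwards, A. Girão, J. van den Heuvel, R. J. Kang, G. J. Puleo and J.-S. Sereni, Extension from precoloured sets of edges, *Electron. J. Combin.* 25 (2018); arXiv:1407.4339.

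[8] J. Harrelson, J. McDonald and G. J. Puleo, List-edge-colouring planar graphs with precoloured edges, *European J. Combin.* 75 (2019), 55–65; arXiv:1709.04027.

[9] O. Henderschedt and J. McDonald, Extending total colorings in planar graphs, arXiv:2509.18940 (2025).
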